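\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dl}{[\![}
\newcommand{\dr}{]\!]}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the quantization theorem\\
for orbit bundles in $\mathfrak{gl}_n^*(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g=\mathfrak{gl}_n(\C)$ carry a factorizable classical r-matrix.
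Mudrov and Ostapenko showed that the polynomial which defines a Poisson
bundle $O_\la\to O_\mu$ of semisimple orbits also defines its equivariant
quantization. We give a short proof of this theorem, flatness of the quantum
orbits included. It rests on finite dimensional representations and treats
all r-matrices at once.
\end{abstract}

\section*{Introduction}

Let $G=GL_n(\C)$, let $r$ be a factorizable classical r-matrix on its Lie
algebra $\g$, and let $U_\hbar(\g,r)$ be the associated quantum group.
A semisimple orbit $O_\la\subset\g^*\simeq\g$ has a pencil of Poisson
brackets. Each of them is quantized by an algebra generated by the entries of
a matrix $L_\la$, subject to a reflection equation, a minimal polynomial and
q-trace conditions. An equivariant map $O_\la\to O_\mu$ is given by a
polynomial $P$ in one variable. The main theorem of Mudrov and Ostapenko
\cite[Theorem~3]{MO} says that if this bundle is Poisson, then
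$L_\mu\mapsto P(L_\la)$ is an equivariant embedding of the quantized algebras.

Their proof starts from the quantum orbits of Donin and Mudrov \cite{DM1},
which are constructed for the standard r-matrix with the help of generalized
Verma modules and the quantum Cayley--Hamilton and Newton identities. To reach
an arbitrary $r$, it extends a twist isomorphism of reflection equation
algebras \cite{KM} and follows matrix powers and q-traces through it. The
relations for $P(L_\la)$ are then checked by means of an inductive lemma from
\cite{DM2}, where bundles with three eigenvalues were treated, and of a
summation formula established in an appendix.

The proof below assumes none of these results, nor flatness of the reflection
equation algebra itself. Its inputs are the textbook facts of
Section~\ref{sec:modules} and classical invariant theory. An orbit has no
nontrivial invariant ideals, so flatness comes down to showing that the
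relations do not collapse the scalars. We make the eigenvalues independent
variables. The scalars are then a direct summand, and it is enough to test
them on a Zariski dense set of eigenvalues. Finite dimensional modules provide
such a set, and they do so in the same way for every $r$. For the bundle map we
check the same three relations as \cite{MO}, with a conjugation in place of the
induction and one partial fraction expansion in place of the appendix.

Several ingredients are known. Maximality of the classical invariant ideal was
used to prove flatness by Mudrov \cite{Mu}, in combination with generalized
Verma modules; see \cite{AM} for other highest weight realizations. The
computation in Lemma~\ref{lm:modules} belongs to the theory of characteristic
identities \cite{GZB,GS}. It is a q-version of the Perelomov--Popov formula,
and (\ref{eq:fractions}) is the corresponding generating function. The product
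form of the coefficients $C_i$ appears in \cite{GS}. What is offered as new is
the deduction of flatness from this computation, and the short proof of
Lemma~\ref{lm:idempotent}.

\smallskip\noindent
Section~1 fixes the terminology and lists the facts that we assume.

\noindent
Section~2 identifies the Poisson orbit bundles.

\noindent
Section~3 presents the quantum relations and their finite dimensional
solutions.

\noindent
Section~4 shows that these relations quantize the orbits.

\noindent
Section~5 contains the main theorem.

\section{Generalities on quantum groups and quantization}

\subsection{Equivariant quantization}

Throughout, $K=\C\dl\hbar\dr$ and
$$
q=e^\hbar,\qquad \omega=1-q^{-2},\qquad
\hat m=\frac{1-q^{-2m}}{\omega},\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}}.
$$
As in \cite{MO}, the quantum group $U=U_\hbar(\g,r)$ is a twist of the
Drinfeld--Jimbo algebra $U_\hbar(\g)$ by a cocycle congruent to $1$ modulo
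$\hbar$; explicit cocycles can be found in \cite{ESS}. Let $\cR$ be its
universal R-matrix, $\gamma$ its antipode and $(V,\rho)$, $V=K^n$, its vector
representation. Write $\sigma=\sum e_{ab}\ot e_{ba}$ for the flip of $V\ot V$.
We normalize $r\in\wedge^2\g$ by
$$
R:=(\rho\ot\rho)(\cR)\equiv 1+\hbar(\sigma+r)\pmod{\hbar^2}
$$
and put $S=\sigma R$.

\begin{defin}
An \emph{equivariant quantization} of an affine $G$-variety $O$ with Poisson
bracket $p$ is a $U$-module algebra $\cA$, free over $K$, such that
$\cA/\hbar\cA=\C[O]$ as a $\g$-module algebra and $\hbar^{-1}(ab-ba)$ reduces
to $p(a,b)$. An \emph{equivariant quantization of a map} $P$ is a $U$-linear
homomorphism of such algebras which reduces to $P^*$.
\end{defin}

\subsection{Finite dimensional modules}\label{sec:modules}

Let $D$ be the multiple of $\rho\bigl(\cR_1\gamma(\cR_2)\bigr)$ with
$\Tr D=\hat n$, and put $\Tr_qA=\Tr(DA)$. The following facts are standard for
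$U_\hbar(\g)$, see \cite{CP,Dr,Ka}. They hold for $U$ as well, since a twist
changes neither the algebra nor, up to equivalence, its ribbon category of
modules.

\begin{enumerate}
\item[(F1)]
There is an algebra isomorphism $U\simeq U(\g)\dl\hbar\dr$ which is the
identity modulo $\hbar$. Thus the simple $G$-module of highest weight
$\pi\in\mathbb Z^n$, tensored with $K$, is a $U$-module $V_\pi$ with
$\End_U(V_\pi)=K$. Duals and tensor products of the $V_\pi$ decompose as they
do for $G$.

\item[(F2)]
One has $S^2=(q-q^{-1})S+1$. The module $V\ot V_\pi$ is the direct sum of the
$V_{\pi+\varepsilon_a}$ with $\pi+\varepsilon_a$ dominant, and the double
braiding $\cR_{21}\cR$ acts on $V_{\pi+\varepsilon_a}$ by the scalar
$u_a=q^{2(\pi_a-a+1)}$.

\item[(F3)]
For a $U$-module $M$, the map $q^{n-1}\Tr_q$ is the categorical partial trace
$\End_U(V\ot M)\to\End_U(M)$. The categorical dimensions are
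$$
\dim_qV_\pi=\prod_{a<b}\frac{[\pi_a-\pi_b+b-a]}{[b-a]}.
$$
\end{enumerate}

Every module below is a quotient of a direct sum of modules $V_\pi$. By (F1),
such a module $M$ is a rational $G$-module. Hence it is the direct sum of its
isotypic components $M_{(\pi)}$, and this decomposition is compatible with
submodules and quotients.

\subsection{Invariant matrices}\label{sec:invariant}

Let $\cA$ be a $U$-module algebra and let $W$ be $V$ or $V\ot V$. Call
$A\in\End(W)\ot\cA$ \emph{invariant} if its action on $W\ot\cA$ commutes with
$U$. Equivalently, $U$ acts on the entries of $A$ by
\begin{equation}\label{eq:action}
h\triangleright A=\rho_W\bigl(\gamma(h^{(1)})\bigr)\,A\,\rho_W(h^{(2)}),
\qquad h\in U.
\end{equation}
By the first description, invariant matrices form an algebra, $S$ is
invariant, and if $A\in\End(V)\ot\cA$ is invariant, then so are $A_2=1\ot A$
and the element $\Tr_qA$. By the second, the entries of an invariant matrix
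span a submodule.

\section{Poisson orbit bundles}

\subsection{The brackets on an orbit}

Identify $\g^*$ with $\g$ by the trace form. Let $\la$ be a diagonal matrix
with distinct eigenvalues $\la_1,\dots,\la_l$ of multiplicities
$n_1,\dots,n_l$, and let $O_\la$ be its orbit. An element $\xi\in\g$ acts on
the matrix $L$ of coordinate functions by $L\mapsto[L,\xi]$, so
$w\in\wedge^2\g$ generates the bivector field
$\{L_1,L_2\}=[L_1,[L_2,w]]$. For $c\in\C$ put $x_i=\la_i-c$ and
$$
s=\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}\,\xi_{ij},\qquad
\xi_{ij}=\sum_{a,b}(e_{ab}\ot e_{ba}-e_{ba}\ot e_{ab}),
$$
where $a$ and $b$ run over the positions of $\la_i$ and $\la_j$, respectively.
In the notation of \cite{MO}, $s=s^0_\la-2c\kappa_\la$. The bracket
$p_{\la,c}$ on $O_\la$ is the sum of two fields: the one generated by $r$, and
the $G$-invariant one whose value at the point $\la$ is generated by $s$.

\subsection{Which bundles are Poisson}

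Let $P\colon O_\la\to O_\mu$ be equivariant and $\mu=P(\la)$. The matrix $\mu$
commutes with the stabilizer of $\la$, so it is a polynomial in $\la$. That
polynomial gives the map on the whole orbit, and we call it $P$ too. The next
statement, which is \cite[Theorem~1]{MO}, explains the hypotheses of the main
theorem.

\begin{prop}\label{prop:Poisson}
Suppose that $P$ is neither constant nor bijective. It is a Poisson map
$(O_\la,p_{\la,c})\to(O_\mu,p_{\mu,d})$ if and only if, for a suitable
numbering of the eigenvalues,
\begin{equation}\label{eq:conditions}
P(\la_1)=\mu_1\ne\mu_2=P(\la_2)=\dots=P(\la_l),\qquad c=\la_1,\qquad d=\mu_1.
\end{equation}
\end{prop}

\begin{proof}
Put $y_i=P(\la_i)-d$. The fields generated by $r$ correspond under any
equivariant map. Comparing the invariant fields at $\mu$, we see that $P$ is
Poisson if and only if
$\frac{x_i+x_j}{x_i-x_j}=\frac{y_i+y_j}{y_i-y_j}$, that is, $x_iy_j=x_jy_i$,
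whenever $y_i\ne y_j$. This holds under (\ref{eq:conditions}), because
$x_1=y_1=0$. Conversely, choose $j\ne k$ with $y_j=y_k$. If $y_i\ne y_j$, then
$x_jy_i=x_iy_j=x_ky_i$, whence $y_i=0$ and then $x_i=0$. Such an index $i$
exists as $P$ is not constant, and it is unique as the $x_i$ are distinct.
Number it $1$.
\end{proof}

Under the conditions (\ref{eq:conditions}) we take
\begin{equation}\label{eq:P}
P(z)=\mu_2+(\mu_1-\mu_2)\prod_{i=2}^l\frac{z-\la_i}{\la_1-\la_i}.
\end{equation}

\section{Reflection equation and q-traces}

\subsection{The q-trace functions}

For independent variables $\bx=(x_1,\dots,x_l)$ define
$$
C_i(\bx)=\hat n_i\prod_{j\ne i}\frac{x_i-q^{-2n_j}x_j}{x_i-x_j},\qquad
\vartheta_m(\bx)=\sum_{i=1}^lC_i(\bx)\,x_i^m .
$$

\begin{lm}\label{lm:theta}
Each $\vartheta_m$ is a homogeneous polynomial of degree $m$ over $K$, and
$\vartheta_0=\hat n$.
\end{lm}

\begin{proof}
Comparison of the residues and of the values at $z=\infty$ gives
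\begin{equation}\label{eq:fractions}
\prod_{j=1}^l\Bigl(1+\omega\,\frac{\hat n_jx_j}{z-x_j}\Bigr)
=1+\omega\sum_{i=1}^l\frac{C_i(\bx)\,x_i}{z-x_i}.
\end{equation}
For $m\geq1$ take the coefficient of $z^{-m}$ in the expansion at infinity.
For $m=0$ set $z=0$, which gives $q^{-2n}=1-\omega\vartheta_0$.
\end{proof}

\subsection{The relations of a quantum orbit}

The algebras of \cite{DM1,MO} are defined as follows.

\begin{defin}\label{def:A}
For $c\in\C$ put $t=c(e^{-2\hbar}-1)=-c\omega$. The $K$-algebra $\cA_{\la,c}$
is generated by the entries of an $n\times n$ matrix $L=L_\la$ with the
relations
\begin{gather*}
[SL_2S,L_2]=-qt[S,L_2],\qquad (L-\la_1)\cdots(L-\la_l)=0,\\
\Tr_qL^m=\sum_{i=1}^l
C_i\Bigl(\la_1+\frac t\omega,\dots,\la_l+\frac t\omega\Bigr)\la_i^m,
\qquad 1\leq m<l.
\end{gather*}
\end{defin}

Let $U$ act on the free algebra so that $L$ is invariant; this is the tensor
algebra of $V^*\ot V$. By Section~\ref{sec:invariant}, the action descends to
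$\cA_{\la,c}$.

Put $X=L-c$ and $x_i=\la_i-c$. Since $\vartheta_0=\hat n=\Tr_q1$, the trace
relation holds for $m=0$ too, so the trace relations amount to
\begin{equation}\label{eq:tracef}
\Tr_qf(X)=\sum_{i=1}^lC_i(\bx)f(x_i)
\qquad\text{for all polynomials $f$ of degree $<l$}.
\end{equation}
Moreover, $[SL_2S,L_2]=[SX_2S,X_2]+c(q-q^{-1})[S,L_2]$ by (F2), and
$c(q-q^{-1})=-qt$. Hence $\cA_{\la,c}$ is presented by
\begin{equation}\label{eq:relations}
[SX_2S,X_2]=0,\qquad \prod_{i=1}^l(X-x_i)=0,\qquad
\Tr_qX^m=\vartheta_m(\bx)\quad(1\leq m<l).
\end{equation}
By Lemma~\ref{lm:theta}, these relations make sense for $x_i$ in any
commutative $K$-algebra, and they are homogeneous in $X$ and $\bx$ jointly.

\subsection{Finite dimensional solutions}

\begin{lm}\label{lm:modules}
Let $k_1>\dots>k_l$ be integers and let $\pi$ consist of $k_1$ repeated $n_1$
times, then $k_2$ repeated $n_2$ times, and so on. The double braiding
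$X\in\End(V)\ot\End(V_\pi)$ satisfies (\ref{eq:relations}) with
$x_i=q^{2(k_i-n_1-\dots-n_{i-1})}$.
\end{lm}

\begin{proof}
The operator $SX_2S$ is the double braiding of $V$ with $V\ot V_\pi$. By
naturality it commutes with $X_2=1\ot X$.

On the $j$-th block of $\pi$, the scalars $u_a$ of (F2) are
$x_j,q^{-2}x_j,\dots,q^{-2(n_j-1)}x_j$. The weight $\pi+\varepsilon_a$ is
dominant exactly when $a$ is the first index of a block. Therefore
$X=\sum_ix_i\Pi_i$, where $\Pi_1,\dots,\Pi_l$ are the projectors onto the
summands of $V\ot V_\pi$. This gives the second relation.

Let $a$ be the first index of the $i$-th block. The operator $\Tr_q\Pi_i$ lies
in $\End_U(V_\pi)=K$. Taking its categorical trace and using (F3), we find
$$
\Tr_q\Pi_i=q^{1-n}\,\frac{\dim_qV_{\pi+\varepsilon_a}}{\dim_qV_\pi}
=\prod_{b\ne a}\frac{u_a-q^{-2}u_b}{u_a-u_b}
$$
in the fraction field of $K$. The product telescopes: the $i$-th block
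contributes $\hat n_i$, and the $j$-th block, $j\ne i$, contributes
$(x_i-q^{-2n_j}x_j)/(x_i-x_j)$. So $\Tr_q\Pi_i=C_i(\bx)$, and the third
relation follows.
\end{proof}

\section{Equivariant quantization of orbits}

We need two classical facts \cite{PV}: the algebra $\C[\g]^G$ is generated by
the traces of matrix powers, and each isotypic component of $\C[\g]$ is a
finitely generated module over it.

\begin{thm}[\cite{DM1,MO}]\label{th:orbits}
For every semisimple orbit $O_\la$ and every $c\in\C$, the algebra
$\cA=\cA_{\la,c}$ is an equivariant quantization of $(O_\la,p_{\la,c})$.
\end{thm}

\begin{proof}
1. \emph{The classical limit.}
Modulo $\hbar$ the entries of $L$ commute, and the remaining relations are
$\prod_i(L-\la_i)=0$ and $\Tr L^m=\sum_in_i\la_i^m$ for $0\leq m<l$. Their set
of solutions is $O_\la$, by the Vandermonde determinant. The differential of
$\prod_i(L-\la_i)$ at $\la$ kills the off-diagonal blocks and multiplies each
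diagonal block by a nonzero number. Its kernel is thus the tangent space of
$O_\la$. So the scheme of solutions is smooth, and $\cA/\hbar\cA=\C[O_\la]$.

\smallskip
2. \emph{Variable eigenvalues.}
Let $\cB$ be the $U$-module algebra defined by (\ref{eq:relations}) over the
polynomial ring $\Lambda=K[x_1,\dots,x_l]$. It is graded, with the $x_i$ and
the entries of $X$ in degree one, and its homogeneous components are finitely
generated over $K$. Put $\mm=(\hbar,x_1,\dots,x_l)$. Then $\cB/\mm\cB$ is a
quotient of $\C[\g]$ in which $X^l=0$ and $\Tr X^m=0$ for all $m\geq1$. Hence
its isotypic components are finite dimensional, and the trivial one is spanned
by $1$. By Nakayama's lemma over $K$, applied degree by degree, each
$\cB_{(\pi)}$ is finitely generated over $\Lambda$ and
$\cB_{(0)}=\Lambda\cdot1$.

Suppose that $f\in\Lambda$ is zero in $\cB$. Then $f$ vanishes at all the
points $\bx\in K^l$ of Lemma~\ref{lm:modules}. For fixed $k_2,\dots,k_l$ these
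give infinitely many values of $x_1$, so the coefficients of $f$ as a
polynomial in $x_1$ vanish at $(x_2,\dots,x_l)$. Continuing with
$x_2,\dots,x_l$ we get $f=0$. Thus $\cB_{(0)}\simeq\Lambda$. Now specialize
$x_i$ to $\la_i-c$:
\begin{equation}\label{eq:split}
\cA=\cB\ot_\Lambda K=K\oplus\bigoplus_{\pi\ne0}\cA_{(\pi)},
\end{equation}
and every summand is finitely generated over $K$.

\smallskip
3. \emph{Freeness.}
The $\hbar$-torsion $T\subset\cA$ is a $U$-stable ideal, and $T_{(0)}=0$ by
(\ref{eq:split}). Its image in $\C[O_\la]$ is therefore a $G$-stable ideal
which does not contain $1$. Since $G$ is transitive on $O_\la$, the image is
zero. So $T\subset\hbar\cA$, which means that $T=\hbar T$. Each $T_{(\pi)}$ is
finitely generated, hence zero by Nakayama's lemma. The summands in
(\ref{eq:split}) are thus finitely generated and torsion free, and $\cA$ is
free.

\smallskip
4. \emph{The bracket.}
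The first relation in (\ref{eq:relations}) reads
$R_{21}X_1RX_2=X_2R_{21}X_1R$. To first order in $\hbar$ it gives
$$
\{X_1,X_2\}=[X_1,[X_2,r]]+(X_2^2-X_1^2)\sigma .
$$
The last term is $G$-invariant, and at the point $\la$ it equals
$[X_1,[X_2,s]]$. Indeed, both are combinations of the tensors
$e_{ab}\ot e_{ba}$, with coefficient $x_j^2-x_i^2$ when $a$ and $b$ are
positions of $\la_i$ and $\la_j$. So the bracket is $p_{\la,c}$.
\end{proof}

\begin{rem}
Flatness of the two-parameter family of \cite{DM1,MO} follows, although we do
not need it. The relations of Definition~\ref{def:A} are polynomial in $t$ over
$K$. Regard $t$ as a variable and complete the resulting algebra at
$(\hbar,t)$. By step~1, it is a quotient of the module
$\C[O_\la]\dl\hbar,t\dr$. By Theorem~\ref{th:orbits}, a series in the kernel
vanishes on the curve $t=-c\omega$ for every $c\in\C$, so it is zero.
\end{rem}

\section{Quantization of the bundle map}

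The following lemma is a form of a result of \cite{DM2}; compare
\cite[Lemma~4]{MO}.

\begin{lm}\label{lm:idempotent}
Let $S,X$ be elements of a unital $K$-algebra such that $S^2=\alpha S+1$ with
$\alpha\in K$, and $[SXS,X]=0$. Let $E=f(X)$, where $f$ is a polynomial without
constant term, and suppose that $XE=X$. Then $[SES,E]=0$.
\end{lm}

\begin{proof}
Put $F=1-E$ and $Z=SXS$. Then $F$ commutes with $Z$ and annihilates $X$ and $E$
on both sides. As $S^{-1}=S-\alpha$, we have
$$
(SXS^{-1})F=ZF=FZ=F(S^{-1}XS).
$$
Hence $f(SXS^{-1})F=Ff(Z)=f(Z)F=Ff(S^{-1}XS)$, that is,
$SES^{-1}F=FS^{-1}ES$. Since $EF=FE=0$, we may replace $S^{-1}$ by $S$ on both
sides. So $SES$ commutes with $F$.
\end{proof}

\begin{thm}[{\cite[Theorem~3]{MO}}]\label{th:main}
Let $U=U_\hbar(\g,r)$ be any factorizable quantum group for
$\g=\mathfrak{gl}_n(\C)$. Let the bundle $O_\la\to O_\mu$ satisfy
(\ref{eq:conditions}), and let $P$ be the polynomial (\ref{eq:P}). Then
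$L_\mu\mapsto P(L_\la)$ defines an injective homomorphism of $U$-module
algebras
$$
\cA_{\mu,\mu_1}\longrightarrow\cA_{\la,\la_1},
$$
which is an equivariant quantization of
$P\colon(O_\la,p_{\la,\la_1})\to(O_\mu,p_{\mu,\mu_1})$.
\end{thm}

\begin{proof}
Put $y=\mu_2-\mu_1$ and $k=n-n_1$. By (\ref{eq:relations}), the algebra
$\cA_{\mu,\mu_1}$ is presented in terms of $Y=L_\mu-\mu_1$ by
\begin{equation}\label{eq:base}
[SY_2S,Y_2]=0,\qquad Y^2=yY,\qquad \Tr_qY=\hat k\,y .
\end{equation}
Over $\cA_{\la,\la_1}$ we have $X=L_\la-\la_1$ and $x_1=0$. The assignment
sends $Y$ to $yE$, where
$$
E=1-F,\qquad F=\prod_{i=2}^l\Bigl(1-\frac X{x_i}\Bigr).
$$
Here $E$ is a polynomial in $X$ without constant term, and $XF=0$ by
(\ref{eq:relations}). Hence $E^2=E$, and Lemma~\ref{lm:idempotent} applied to
$X_2$ gives $[SE_2S,E_2]=0$. By (\ref{eq:tracef}),
$$
\Tr_qE=\hat n-C_1(\bx)=\hat n-q^{-2k}\hat n_1=\hat k .
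$$
So $yE$ satisfies (\ref{eq:base}), and the homomorphism is well defined.

It is $U$-linear, because $L_\mu$ and $P(L_\la)$ are invariant and hence both
transform by (\ref{eq:action}). By Theorem~\ref{th:orbits}, the two algebras
quantize the stated brackets, and the homomorphism reduces to $P^*$. Finally,
$P^*$ is injective, and a map of free $K$-modules which is injective modulo
$\hbar$ is injective.
\end{proof}

\begin{rem}
Two conventions in \cite{MO} have to be read as they are used in the proof of
Theorem~3 there. The parameter on the base is $t=\mu_1(e^{-2\hbar}-1)$, as its
bracket requires. The shift in the arguments of $C_i$ is $+t/\omega$, as in
\cite{DM1}; it is printed with the opposite sign in \cite[Section~4.2]{MO}.
\end{rem}

\begin{rem}
The Poisson maps left aside in Proposition~\ref{prop:Poisson} can be quantized
too. A constant map corresponds to the unit $K\to\cA_{\la,c}$. For a bijective
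map with $l\geq2$, the equations $x_iy_j=x_jy_i$ give $y_i=\beta x_i$ for some
$\beta\ne0$, and $L_\mu-d\mapsto\beta X$ respects (\ref{eq:relations}) by
homogeneity.
\end{rem}

\end{document}
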